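# Optical bistability with few or many atoms at large cooperativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat the damped-driven Tavis–Cummings model of absorptive optical bistability for a good cavity and large cooperativity $C$, with any number $N$ of atoms. We prove that the steady state concentrates on the two stable semiclassical solutions, and we determine their weights and the switching barriers to leading exponential order. The barrier of the bright state is set by phase diffusion. As a result, the first-order transition occurs at a scaled drive proportional to $C^{3/4}$, whereas the equal-area rule gives $(C\ln C)^{1/2}$. The barrier at the transition is proportional to $(N\gamma/\kappa)\,C^{-1/2}$, so it falls as the coupling grows.

## 1. Introduction

A resonator containing saturable atoms can have two stable outputs for one input [1], and traces of this effect survive with a single atom [2, 3]. Dombi, Vukics and Domokos [4] simulated the master equation for $N=2,\dots,8$. They found that the histogram of the transmitted field already follows the semiclassical S-curve, and concluded that a few atoms can form a bistable device. The S-curve, however, does not say which branch the quantum system occupies, or for how long.

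The classical answer is a generalized Maxwell rule, obtained from a Fokker–Planck equation for the field amplitude [5]. Such truncations do not control exponentially small probabilities [6]. Shirai et al. [7] found numerically a first-order transition, exponentially slow relaxation and a failure of the equal-area rule. More recently, barriers have been computed by instanton methods for collective spins, including the bad-cavity version of the present model [8], which also has an exact steady state [9]. Bright-state lifetimes of the detuned single-atom model without spontaneous emission are studied in [10]. We know of no earlier determination of the transition point or the barriers for a good cavity at large cooperativity.

We obtain both from the full master equation, with proofs that are uniform in $N$. The phase noise of saturated atoms is known from dressed-state theory [11], and escape paths that leave a symmetry axis are known in classical systems [12]. Our method adapts exponential test functions [13] and lower semicontinuous viscosity solutions [14] to operators. It does not require the effective Hamiltonian to be convex, a property that fails in quantum problems [8].

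Section 2 describes the model, Section 3 states and proves the result, and Section 4 concludes.

## 2. System and model

We use the model of [4] on resonance:

$$
\dot\rho=[\,g(a^\dagger\Sigma-\Sigma^\dagger a)+\eta(a^\dagger-a),\rho\,]+\kappa\mathcal D[a]\rho+\gamma\sum_{i=1}^N\mathcal D[\sigma_i]\rho .
$$

Here $\Sigma=\sum_i\sigma_i$ and $\mathcal D[L]\rho=2L\rho L^\dagger-\{L^\dagger L,\rho\}$. The cooperativity, scaled drive and photon number scale are

$$
C=\frac{Ng^2}{2\kappa\gamma},\qquad y=\frac{g\eta}{\kappa\gamma},\qquad n=\frac{\gamma^2}{g^2}=\frac{N\gamma}{2\kappa C}.
$$

The *good-cavity limit* is $\kappa/\gamma\to0$ at fixed $C$ and $y$. The atom number may stay fixed or vary arbitrarily. In either case $n\to\infty$ and $N/n\to0$.

In the proofs $\gamma=1$. Field amplitudes are written $\alpha=\sqrt n\,v$. Complex numbers are treated as plane vectors, with $v\cdot q=\operatorname{Re}(v\bar q)$. Subscripts $r,\theta$ denote radial and angular components at the base point.

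### 2.1 Full quantum description

For $\kappa\le2\gamma$, the excitation number $\mathcal N=a^\dagger a+\sum_i\sigma_i^\dagger\sigma_i$ obeys

$$
\tfrac{d}{dt}\langle\mathcal N\rangle\le\eta^2/\kappa-\kappa\langle\mathcal N\rangle. \tag{1}
$$

By the standard criteria [15], the evolution preserves the trace and steady states exist. Approximation by finite-energy states shows that each steady state has $\langle\mathcal N\rangle\le ny^2$.

Let $Q$ be the Husimi distribution of $v$. For a smooth, compactly supported function $F(v)$ with values in the atomic operators, put

$$
\langle F\rangle=\operatorname{Tr}\Big[\rho\int\frac{d^2\alpha}{\pi}\,|\alpha\rangle\langle\alpha|\otimes F\Big].
$$

This functional is positive, and it equals $\int F\,dQ$ for scalar $F$. Using $a^\dagger|\alpha\rangle\langle\alpha|=(\bar\alpha+\partial_\alpha)|\alpha\rangle\langle\alpha|$ and integrating by parts gives exactly $\frac d{dt}\langle F\rangle=\langle\mathcal LF\rangle$. With $D=n^{-1}\partial_v$,

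$$
\begin{aligned}
\mathcal LF={}&\frac N{2C}\big[(y-v)D+(y-\bar v)\bar D+2D\bar D\big]F\\
&+\sum_i\Big([v\sigma_i^\dagger-\bar v\sigma_i,F]+2\sigma_i^\dagger F\sigma_i-\{\sigma_i^\dagger\sigma_i,F\}+\sigma_iDF+(\bar DF)\sigma_i^\dagger\Big).
\end{aligned}\tag{2}
$$

The field operators in these expectations have rapidly decaying Fock matrix elements, so the identity holds for every state.

We also use the time average $\rho^T=\int_0^\infty e^{-t/T}\rho(t)\,dt/T$. It satisfies

$$
\langle\mathcal LF\rangle=(\langle F\rangle-\langle F\rangle_0)/T, \tag{3}
$$

where the subscript $0$ refers to the initial state. Steady states satisfy (3) with $T=\infty$.

### 2.2 Semiclassical limit

The stationary Maxwell–Bloch fields are the zeros of

$$
b(v)=y-v-\frac{2Cv}{1+2|v|^2}=-\nabla V,\qquad V=\tfrac12|v|^2-y\operatorname{Re}v+\tfrac C2\ln(1+2|v|^2).
$$

For $\sqrt C\ll y\ll C$ there are three zeros, all real. They are the dim state $u_-\simeq y/2C$, the unstable state $u_0\simeq r_*:=C/y$, and the bright state $u_+\simeq y$. The equal-area rule $V(u_-)=V(u_+)$ gives $y\simeq\sqrt{C\ln C}$.

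Saturated atoms mainly kick the phase of the field. This motivates a control problem for $z=v/y$:

$$
\dot z=B(z,\xi):=1-z+i\xi\frac z{|z|},\qquad J=\frac14\int\xi^2dt, \tag{4}
$$

with $\xi$ real and piecewise continuous. Let $c(\delta)$ be the infimum of $J$ over paths from $z=1$ to the circle $|z|=\delta$, and set $c_0=\lim_{\delta\to0}c(\delta)$. The associated Hamiltonian is

$$
H(z,p)=\max_\xi\,(p\cdot B-\xi^2/4)=p_\theta^2+(1-z)\cdot p .
$$

Consider two paths with the same control, one of which feels an extra force $\zeta$. While both stay in $|z|\ge1/L$, their distance obeys $\dot\Delta\le(-1+L|\xi|)\Delta+|\zeta|$. Since $-1+L|\xi|\le-\frac12+\frac12L^2\xi^2$,

$$
\Delta(t)\le e^{2L^2J}\big(\Delta(0)+\|\zeta\|_2\big). \tag{5}
$$

**Lemma 1.** $\displaystyle 1.07<\frac9{16}+\frac{3\sqrt3\,\pi}{32}\le c_0\le\int_0^\pi\frac{\sin^2\theta}\theta\,d\theta<1.22.$

*Proof.* In polar form, (4) reads $\dot r=\cos\theta-r$ and $r\dot\theta=\xi-\sin\theta$. The curve $r=\sin\theta/\theta$, $\theta=e^t$, solves these equations with $\xi=2\sin\theta$ and runs from $1$ to $0$. Its cost is the stated integral. By (5) we may start exactly at $1$ at a large negative time, which proves the upper bound.

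Every path from $1$ stays in $r\le1$. On this disc define

$$
\Phi=\tfrac38\int_r^1\Big(\sqrt{3(1-s^2)}-s\Big)ds-\tfrac34r\cos\theta .
$$

Substitution gives $H(z,\nabla\Phi)=-\frac9{16}\big(\cos\theta-r+\sqrt{(1-r^2)/3}\big)^2\le0$. Hence $\dot\Phi\le\xi^2/4$ along every path, and $c_0\ge\Phi(0)-\Phi(1)$, which is the lower bound. ∎

## 3. Scaling with the atom number and the cooperativity

Define

$$
S_\uparrow=\Big(\frac{N\gamma}{2\eta}\Big)^2=\frac{N\gamma}\kappa\,\frac C{2y^2},\qquad
S_\downarrow=\frac{2c_0}C\,\frac{\eta^2}{\kappa^2}=\frac{N\gamma}\kappa\,\frac{c_0y^2}{C^2}.
$$

Let $P_\pm=Q(|v-u_\pm|<1)$ be the weights of the two peaks. Let $P_0=Q(r_*\le|v|\le2r_*)$ be the weight of the valley between them.

**Theorem.** For every $\varepsilon\in(0,\frac12)$ there is a $K$ such that, whenever $K\sqrt C\le y\le C/K$, the following hold in the good-cavity limit, uniformly in $N\ge1$.

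**(i)** In every steady state $P_-+P_+\to1$, and eventually

$$
\Big|\ln\frac{P_+}{P_-}-(S_\downarrow-S_\uparrow)\Big|\le\varepsilon(S_\uparrow+S_\downarrow),\qquad
\Big|\ln\frac{P_-}{P_0}-S_\uparrow\Big|\le\varepsilon S_\uparrow .
$$

**(ii)** If the field starts in the vacuum, then $Q(|v|>r_*)\to0$ uniformly for $\gamma t\le e^{(1-\varepsilon)S_\uparrow}$. If it starts in the coherent state $\alpha=\eta/\kappa$, then $Q(|v|<r_*)\to0$ uniformly for $\gamma t\le e^{(1-\varepsilon)S_\downarrow}$. The initial atomic state is arbitrary.

**(iii)** Let $\gamma T\ge e^{(1+\varepsilon)\min(S_\uparrow,S_\downarrow)}$, and take any initial states with $\langle a^\dagger a\rangle/n$ bounded. In the state $\rho^T$, we have $P_-\to1$ if $S_\uparrow\ge(1+2\varepsilon)S_\downarrow$, and $P_+\to1$ if $S_\downarrow\ge(1+2\varepsilon)S_\uparrow$.

The ratio of the exponents is $S_\downarrow/S_\uparrow=2c_0y^4/C^3$, and their product does not depend on the drive. For large $C$, the transition point and the barrier there are therefore

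$$
\boxed{\;y_c\simeq(2c_0)^{-1/4}\,C^{3/4},\qquad S_c\simeq\frac{N\gamma}\kappa\sqrt{\frac{c_0}{2C}}\;} \tag{6}
$$

By Lemma 1, the prefactor of $C^{3/4}$ lies between $0.80$ and $0.83$.

### 3.1 Response of one atom

Given $v,q\in\mathbb C$, put $u=v-q$ and $A=\bar v\sigma-u\sigma^\dagger-\sigma^\dagger\sigma$. We solve

$$
A^\dagger M+MA+2\sigma^\dagger M\sigma=\lambda M,\qquad M=\begin{pmatrix}1&k\\ \bar k&d\end{pmatrix},
$$

in the basis (ground, excited). With $\mu=1+\lambda$, the entries give

$$
\lambda=-2\operatorname{Re}(uk),\qquad \mu k=\bar v-\bar ud,\qquad(\mu+1)d=2+2\operatorname{Re}(kv). \tag{7}
$$

Eliminating $k$ and $d$ yields

$$
\big(\mu^2-\mu+2\,u\cdot v\big)\big(\mu^2+\mu+2\,u\cdot v\big)=4|u|^2(\mu+|v|^2).
$$

Equivalently, $\mu^2-1+4\,u\cdot v-4|u|^2/\mu-4(\operatorname{Im}u\bar v)^2/\mu^2=0$. The left side is strictly increasing in $\mu>0$. There is therefore exactly one positive root, and it is smooth in $(v,q)$.

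For this root the factor $\mu^2+\mu+2u\cdot v$ is nonzero, and $d=2(\mu+|v|^2)/(\mu^2+\mu+2u\cdot v)$ solves (7). Equations (7) imply $\mu|k|^2=\mu d-1$, so $\det M=1/\mu$. Thus $M(v,q)$ is smooth and positive definite, with $M(v,0)=1$.

Define

$$
h(v,q)=\lambda+E/C,\qquad E=(y-v)\cdot q+|q|^2 .
$$

For smooth $\varphi$, set $G=e^{n\varphi}M(v,\nabla\varphi/2)^{\otimes N}$ and insert this in (2). Derivatives falling on $M^{\otimes N}$ have relative size $O(N/n)$. Hence, locally uniformly and in operator norm,

$$
\mathcal LG=N\,G^{1/2}\big[h(v,\nabla\varphi/2)+O(N/n)\big]G^{1/2}. \tag{8}
$$

All eigenvalues of $G$ equal $e^{n\varphi+o(n)}$.

With $r=|v|$, the equation for $\mu$ can be written

$$
(r-q_r)(\lambda r+q_r)=\tfrac14\mu(1-\mu^2)+(1+r^2/\mu)\,q_\theta^2 . \tag{9}
$$

We need three consequences.

- Linearizing in $q$ gives $h=b\cdot q/C+O(|q|^2)$.
- If $h=0$, then $E=C(1-\mu)<C$, so $q$ is locally bounded. If also $E>0$, the right side of (9) is positive. Thus

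$$
h=0,\ E>0\quad\Longrightarrow\quad rE/C<q_r<r. \tag{10}
$$

- Dividing (9) by $r^2$ and using the implicit function theorem gives

$$
\lambda=q_\theta^2-q_r/r+o(q_\theta^2+|q_r|/r)\qquad(r\to\infty,\ q\to0). \tag{11}
$$

### 3.2 Quantum statistics of the light field

Take a good-cavity sequence of states obeying (3), and a finite $\tau>0$ with $T\ge e^{n\tau}$. Every sequence of probability measures on $\mathbb C$ has a subsequence satisfying a weak large deviation principle [16, Lemma 4.1.23]. Along it there is a lower semicontinuous $I\ge0$ such that

- $\limsup n^{-1}\ln Q(X)\le-\inf_XI$ for compact $X$;
- $\liminf n^{-1}\ln Q(X)\ge-\inf_XI$ for open $X$.

It suffices to prove the theorem along such subsequences. Put $W=\min(I,\tau)$. We call $p$ a subgradient of $W$ at $v_0$ if $W(v)\ge W(v_0)+p\cdot(v-v_0)-o(|v-v_0|)$.

**Lemma 2.** If $2q$ is a subgradient of $W$ at $v_0$, then $h(v_0,q)=0$. Moreover, $W$ is locally Lipschitz.

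*Proof.* If $W(v_0)=\tau$, then $q=0$ and $h$ vanishes. Otherwise suppose $h(v_0,q)\ne0$. Subtract a small multiple of a smoothed $|v-v_0|$ from $2q\cdot(v-v_0)$. This gives a smooth $\varphi$ with $\varphi(v_0)=0$, and a small closed disc about $v_0$, such that

- $h(v,\nabla\varphi/2)\ne0$ and $\varphi<\tau-I(v_0)$ on the disc;
- $I-\varphi>I(v_0)$ on its outer half.

Use $F=\chi G$ in (3), where the cutoff $\chi$ is supported in the disc and equals $1$ on its inner half. By (8), the inner half contributes to $\langle\mathcal LF\rangle-\langle F\rangle/T$ a term of definite sign and modulus at least $e^{-nI(v_0)-o(n)}$. The outer half and $\langle F\rangle_0/T$ are exponentially smaller. This contradicts (3).

Subgradients are therefore locally bounded. For large $L$, consider $W(v)+L|v-v_0|$ on the closed unit disc about $v_0$. Its minimum cannot lie on the rim, because $0\le W\le\tau$. Nor can it lie at an interior point other than $v_0$, where it would produce a subgradient of length $L$. Hence $W(v_0)\le W(v)+L|v-v_0|$. ∎

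The equation $h=0$ allows $W$ to be flat, so it cannot fix the relative weights of the peaks. The next lemma supplies the missing balance of probability flux.

**Lemma 3.** Let $\psi$ be smooth with compact sublevel sets, and let $b\cdot\nabla\psi<0$ on the collar $\{s_1\le\psi\le s_2\}$. Put $\bar W(s)=\min_{\psi=s}W$.

(a) If $s_1<s<s_2$ and $\bar W(s)<\tau$, then $0$ is not a subgradient of $\bar W$ at $s$.

(b) If $h(v,t\nabla\psi/2)\ne0$ on the collar for $0<|t|\le1$, then

$$
\bar W(s)\ge\min\{\tau,\ \bar W(s_1)+s-s_1,\ \bar W(s_2)+s_2-s\}.
$$

If $h\ne0$ also for all $t<0$, the last entry can be dropped.

*Proof.* (a) Suppose that $0$ is a subgradient. Build $G$ from $\varphi=\beta(s-\psi)$ with $\beta>0$ small. Then $M=1+O(\beta)$, and $h\ge c\beta$ on the collar for some $c>0$.

Put $Z=(1+G)^{-1}$ and $F=1-Z$. Any derivation $\partial$, including a commutator, satisfies $\partial F=Z(\partial G)Z$. Therefore

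$$
\begin{aligned}
\mathcal LF={}&Z(\mathcal LG)Z-\frac NC\,Z\big[(DG)Z(\bar DG)+(\bar DG)Z(DG)\big]Z\\
&-\sum_iZ\big(2[\sigma_i^\dagger,G]Z[G,\sigma_i]+[\sigma_i,G]Z(DG)+(\bar DG)Z[G,\sigma_i^\dagger]\big)Z .
\end{aligned}
$$

Each derivative or commutator of $G$ here has the form $G^{1/2}O(\beta)G^{1/2}$, and $0\le G^{1/2}ZG^{1/2}\le1$. The corrections thus sum to $ZG^{1/2}O(N\beta^2)G^{1/2}Z$. For small $\beta$ and large $n$, (8) gives

$$
\mathcal LF\ge\tfrac12cN\beta\,ZGZ\ge e^{-n\beta|\psi-s|-o(n)}.
$$

Choose $\ell$ so small that $\bar W(s')\ge\bar W(s)-\frac\beta2|s'-s|$ for $|s'-s|\le\ell$. In the layers $\ell/2\le|\psi-s|\le\ell$, interpolate $F$ smoothly to $1$ on the inside and to $0$ on the outside, keeping $0\le F\le1$. In these layers $\|\mathcal LF\|\le e^{-n\beta|\psi-s|+o(n)}$.

The layers contribute at most $e^{-n(\bar W(s)+\beta\ell/4)+o(n)}$ to $\langle\mathcal LF\rangle$. The central region contributes at least $e^{-n\bar W(s)-o(n)}$. But (3) gives $\langle\mathcal LF\rangle\le(1-\langle F\rangle_0)/T\le e^{-n\tau}$, a contradiction.

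(b) The function $\bar W$ is Lipschitz, and by (a) it has no interior local minimum below $\tau$. It is therefore first nondecreasing and then nonincreasing.

Where $\bar W<\tau$ has derivative $t$, the vector $t\nabla\psi$ is a subgradient of $W$ at a minimizing point of the level set. By (a) and Lemma 2, $|t|>1$. Integrating on either side of the maximum proves the bound. Under the extra hypothesis, negative derivatives do not occur. ∎

**Lemma 4.** (a) $W>0$ wherever $b\ne0$.

(b) If a compact set $X$ contains just one zero $u$ of $b$, and $\min_XW<\min_{\partial X}W$, then $W(u)=\min_XW$.

*Proof.* (a) Suppose $W(v_0)=0$ and $b(v_0)\neq0$. Obtain $\psi$ by adding a small bump at $v_0$ to $V$, so that $\psi(v_0)$ is not a critical value and $b\cdot\nabla\psi<0$ wherever $b\neq0$. Then $\bar W$ has a minimum at $\psi(v_0)$, contrary to Lemma 3(a).

(b) For small $\beta>0$, the minimum of $W+\beta V$ over $X$ is interior. There $0=h(v,\beta b/2)=\beta|b|^2\big(1/2C+O(\beta)\big)$, so $v=u$. Now let $\beta\to0$. ∎

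### 3.3 Leaving the dim branch

We work in units of $n$, with $s_\uparrow=r_*^2$ and $s_\downarrow=2c_0y^2/C$. Write $W_\pm=W(u_\pm)$ and $m(r)=\min_{|v|=r}W$.

Put $\varepsilon'=\varepsilon/2$. We choose $\delta$ small in terms of $\varepsilon$, and then $K$ large. In this subsection and the next, $o(1)$ refers to $K\to\infty$ and is uniform in $W$.

We first show that

$$
W(v)\ge m(r_0)-128|v|/r_*\qquad\text{for }|v|\ge r_0\ge r_*/2. \tag{12}
$$

Let $f(\theta)=2-\sin(\theta/2)$ for $0\le\theta\le2\pi$, and $\varphi=-64rf/r_*$. Then $q=\nabla\varphi/2$ has components $q_r=-32f/r_*<0$ and $q_\theta=-32f'/r_*$. By (11), $\lambda\ge q_\theta^2/2$. Since $f\cos\theta-f'\sin\theta\le4\cos^2(\theta/2)-1$,

$$
r_*^2h\ge128\cos^2(\theta/2)-32\big(4\cos^2(\theta/2)-1\big)=32 .
$$

By Lemma 2, $W-\varphi$ has no local minimum in $|v|>r_0$. This includes the positive axis, because there $\varphi$ is the maximum of two smooth branches, each with $h>0$. Since $W-\varphi\to\infty$ at infinity, its minimum lies on $|v|=r_0$. This proves (12).

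*Lower bound on the barrier.* Take $\psi=(1-\delta)|v|^2$ on $\delta r_*\le r\le(1-\delta)r_*$. For $q=tv$ with $0<|t|\le1-\delta$, equation (9) becomes

$$
(1-t)r^2(\lambda+t)=-\lambda\mu(1+\mu)/4 .
$$

Hence $\lambda$ lies between $0$ and $-t$, and $\lambda=-t(1+o(1))$. Also $|E|/C\le|t|(1-\delta+2C/y^2)$. Thus $h/t\le-\delta/2$. Letting $t\to0$ gives $b\cdot\nabla\psi<0$, so Lemma 3(b) applies.

Put $r_1=(1-2\delta)r_*$, and let $\mathcal A_-$ be the annulus $(1-3\delta)r_*\le|v|\le r_1$. At these radii the last entry in Lemma 3(b) exceeds $m(r)$, by (12). Therefore

$$
m(r)\ge\min\{\tau,\ m(\delta r_*)+(1-\delta)(r^2-\delta^2r_*^2)\}.
$$

Lemma 4(b) now shows that $W_-$ is the minimum of $W$ on $|v|\le r_1$; if that minimum is $\tau$, this is trivial. Consequently

$$
W\ge\min\{\tau,\ W_-+(1-\varepsilon')s_\uparrow\}\quad\text{on }\mathcal A_- . \tag{13}
$$

*Upper bound on the barrier.* Let $x_*=(1+o(1))r_*$ be the smaller root of $x(y-x)=C$. At a real point $x\in(0,y)$, suppose that $h=0$ and $q_r>0$. Then $E>(y-x)q_r>0$, so (10) gives $q_r<x$ and $x(y-x)<C$. Thus $q_r\le x$ for $x<x_*$, and $q_r\le0$ on $[x_*,y-x_*]$.

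By Lemma 2, $h(v,\nabla W/2)=0$ almost everywhere. The zero set of $h$ is closed and locally bounded, so we can integrate along lines approaching the real axis. This gives

$$
W(x)\le W_-+x_*^2\le W_-+(1+\varepsilon')s_\uparrow\qquad(u_-\le x\le y-x_*). \tag{14}
$$

### 3.4 Leaving the bright branch

For $v=yz$ and $q=(y/C)p$, equation (11) gives

$$
(C/y)^2\,h=H(z,p)+o(|p|), \tag{15}
$$

uniformly for bounded $p$ and for $z$ in compact sets avoiding $0$.

*Lower bound on the barrier.* Allow an extra force $\zeta$ in (4), at the extra cost $\int|\zeta|^2dt/4\nu$. Let $U_\nu(z)$ be the least cost of reaching $z$ from $1$. This function is nonnegative and locally Lipschitz, and it vanishes at $1$. Prolonging paths shows that $H(z,\nabla U_\nu)\le0$ almost everywhere.

For small $\nu$ we have $U_\nu\ge c(\delta)$ on $|z|\le\delta/2$. Indeed, a cheaper path would have $\|\zeta\|_2^2\le4\nu c_0$. By (5), dropping $\zeta$ would then give a path to $|z|=\delta$ that costs less than $c(\delta)$.

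Let $U$ be a mollification of $U_\nu$, and set

$$
\psi=(1-\delta)U+\tfrac\delta4|z-1|^2,\qquad s_1=\delta,\qquad s_2=(1-\delta)c(\delta)-\delta .
$$

For fine mollifiers, the collar $\{s_1\le\psi\le s_2\}$ lies in a fixed compact set and avoids a fixed neighbourhood of $1$. The whole set $\{\psi\le s_2\}$ avoids $|z|\le\delta/4$.

The function $H$ is convex in $p$, and $H(z,(z-1)/2)\le-|z-1|^2/4$. By Jensen's inequality, a sufficiently fine mollifier gives $H(z,\nabla\psi)<0$ on the collar. In particular $(1-z)\cdot\nabla\psi<0$ there.

We apply Lemma 3(b) to $(2y^2/C)\psi(v/y)$, for which $q=t(y/C)\nabla\psi$.

- For $0<t\le1$, convexity and (15) give $(C/y)^2h\le t\big(H(z,\nabla\psi)+o(1)\big)<0$. The limit $t\to0$ gives the condition on $b$.
- For $t<0$ we have $E\ge c'y|q|$ with a fixed $c'>0$. If $h=0$, then (10) would give $E<4C|q|/(\delta y)$, which is impossible for large $K$.

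The last entry in Lemma 3(b) can therefore be dropped. As before, Lemma 4(b) shows that $W_+$ is the minimum of $W$ on $\{\psi\le s_2\}$. On $\mathcal A_+=\{s_2-\delta\le\psi(v/y)\le s_2\}$ we obtain

$$
W\ge\min\{\tau,\ W_++(1-\varepsilon')s_\downarrow\}. \tag{16}
$$

Since $\mathcal A_+$ separates $y$ from $0$, it meets the real interval in (14).

*Upper bound on the barrier.* Put $w(z)=(C/2y^2)\,[W(yz)-m(r_1)]$ and $z_+=u_+/y=1+o(1)$. By (12), $w(z)\ge-64|z|$ for $|z|\ge r_1/y$. We claim that $w(z_+)\ge-c_0-98\delta$. We may assume $w(z_+)<0$.

Choose a path $z(t)$, $0\le t\le t_1$, of (4) with cost at most $c_0+\delta$, stopped when it first reaches $|z|=\delta$. Let $L$ be a Lipschitz constant for all $B(\cdot,\xi(t))$ on $|z|\ge\delta/2$. Define

$$
\omega(t)=\min_{|z-z(t)|\le\delta/2}\big[w(z)+\Gamma e^{-2Lt}|z-z(t)|^2\big].
$$

Fix $\Gamma$, independently of $K$, so large that every minimizer $z$ is interior while $\omega\le c_0+1$. At such a minimizer, $p=-2\Gamma e^{-2Lt}(z-z(t))$ is a bounded subgradient of $w$. Lemma 2 and (15) give $H(z,p)=o(1)$. The upper right derivative of $\omega$ is therefore at most

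$$
p\cdot B(z(t),\xi)-2L\Gamma e^{-2Lt}|z-z(t)|^2\le p\cdot B(z,\xi)\le\xi^2/4+o(1).
$$

Since $\omega(0)\le w(z_+)+o(1)$, the condition $\omega\le c_0+1$ persists, and

$$
-96\delta\le\omega(t_1)\le w(z_+)+c_0+\delta+o(1).
$$

This proves the claim, and hence

$$
m(r_1)\le W_++(1+\varepsilon')s_\downarrow . \tag{17}
$$

### 3.5 Weights and lifetimes

Combining (13) with (17), and (16) with (14), gives

$$
\begin{aligned}
\min\{\tau,\ W_-+(1-\varepsilon')s_\uparrow\}&\le W_++(1+\varepsilon')s_\downarrow,\\
\min\{\tau,\ W_++(1-\varepsilon')s_\downarrow\}&\le W_-+(1+\varepsilon')s_\uparrow .
\end{aligned}\tag{18}
$$

We always take $\tau\ge\frac12\min(s_\uparrow,s_\downarrow)\ge K^2/2$. Then (12) and (13) give $W(u_0)>0$. By Lemma 4(a), $W$ can vanish only at $u_\pm$. The measures $Q$ are tight by (1), so they concentrate on the zeros of $W$. In particular $P_-+P_+\to1$ and $\min(W_-,W_+)=0$.

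*Proof of (i).* For a steady state we may take $\tau=4(s_\uparrow+s_\downarrow)$. Since one of $W_\pm$ vanishes, neither minimum in (18) equals $\tau$. Hence

$$
|W_+-W_--(s_\uparrow-s_\downarrow)|\le\varepsilon'(s_\uparrow+s_\downarrow).
$$

The points $u_\pm$ minimize $W$ on their unit discs, so $n^{-1}\ln P_\pm\to-W_\pm$. This proves the first estimate.

By (12) and (13), $W\ge W_-+(1-\varepsilon')s_\uparrow-256$ on $r_*\le|v|\le2r_*$. Together with (14) at $x=3r_*/2$, this proves the second.

*Proof of (iii).* Take $\tau=(1+\varepsilon)\min(s_\uparrow,s_\downarrow)$. If $s_\uparrow\ge(1+2\varepsilon)s_\downarrow$, the first line of (18) excludes $W_+=0$, so $P_-\to1$. In the opposite case, the second line excludes $W_-=0$.

*Proof of (ii).* Let $s$ be $s_\uparrow$ for the vacuum start and $s_\downarrow$ for the bright start. Take $\tau=(1-\varepsilon)s$ and $T=e^{n\tau}$, and consider $\rho^T$.

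Outside a small fixed disc about its centre, the initial Husimi distribution has mass at most $e^{-n\tau_0}$ for some $\tau_0>0$. In Lemmas 2 and 3, the bound $T\ge e^{n\tau}$ was needed only for the terms $\langle F\rangle_0/T$ and $(1-\langle F\rangle_0)/T$. For the test functions used outside that disc, both terms gain the factor $e^{-n\tau_0}$.

The derivations of (13) and (16) therefore hold with $\tau+\tau_0$ in place of $\tau$ and with $W_\pm$ replaced by $0$. On the relevant collar $\mathcal A=\mathcal A_\mp$ they give

$$
I\ge\min\{\tau+\tau_0,\ (1-\varepsilon')s\}>\tau .
$$

Let $\chi$ be a scalar cutoff that falls from $1$ to $0$ across $\mathcal A$. Then $\mathcal L\chi$ is supported in $\mathcal A$ and has norm $O(N)$. Writing $Q_t$ and $Q^T$ for the distributions of $\rho(t)$ and $\rho^T$, we have for every $t\le T$

$$
|\langle\chi\rangle_t-\langle\chi\rangle_0|\le O(N)\int_0^TQ_{t'}(\mathcal A)\,dt'\le O(N)\,T\,Q^T(\mathcal A)\to0 .
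$$

Finally, $\langle\chi\rangle_0\to1$, and the support of $\chi$ lies on the initial side of $|v|=r_*$. ∎

## 4. Conclusion

For a good cavity at large cooperativity, the concentration on the semiclassical branches seen numerically in [4] holds for every atom number. The atom number enters the leading exponents only through $N\gamma/\kappa$.

The two barriers have different origins. The dim barrier $S_\uparrow$ is the photon number of the unstable solution. The bright barrier $S_\downarrow$ is the cost of rotating the field until the drive no longer feeds it, and it is smaller than the bright photon number by a factor of order $C$. This asymmetry moves the transition to $y_c\propto C^{3/4}$, which the equal-area rule misses by a power of $C$.

It also limits the system as a memory. Throughout the range of the theorem, the smaller exponent is at most $S_c$. At fixed $N\gamma/\kappa$, stronger coupling therefore lowers the best available barrier.

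The theorem takes $\kappa/\gamma\to0$ before $C\to\infty$ and gives no prefactors. It does not cover the values $C=10$, $\kappa=\gamma/2$ simulated in [4], and part (iii) excludes the immediate vicinity of coexistence. The corresponding law at fixed $\kappa/\gamma$ is not determined here.
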